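\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F^2}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P_2}
\newcommand{\calU}{\mathcal U_\Lambda}
\newcommand{\calV}{\mathcal V}

\title{Short proofs of the Hou--Ma theorems\\ on zero sets of the Bargmann--Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Ma showed that, at critical density, the moduli of a set and finitely
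many of its angular moments cannot decide whether it is a zero set of the
Bargmann--Fock space. We give a short elementary proof. The points of a
circular array are pushed away from finitely many rays. On those rays every
factor of the associated product increases in modulus, and the
Phragm\'en--Lindel\"of principle gives uniqueness. No asymptotic formula for
the perturbed product is needed. We also obtain their entropy characterization
of zero sets from one supporting hyperplane, and we condense the proof of
their theorem on insertion indices. All three results are proved at full
strength.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Bargmann--Fock space; zero set; uniqueness set; critical density;
Phragm\'en--Lindel\"of principle; relative entropy.
\smallskip

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 30H20; Secondary 30D15, 30D20.

\section{Introduction}

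The Bargmann--Fock space $\F$ consists of the entire functions $f$ with
\[
 \|f\|_2^2=\int_\C|f|^2\,d\gamma_0<\infty,
 \qquad d\gamma_0(z)=\pi^{-1}e^{-|z|^2}\,dA(z),
\]
where $dA$ is area measure. Call a locally finite multiset $\Lambda\subset\C$
a \emph{zero set} if it is the full multiset of zeros of some nonzero
$f\in\F$. Let $\calI(\Lambda)$ be the space of $f\in\F$ that vanish on
$\Lambda$ to at least the given orders, and call $\Lambda$ a \emph{uniqueness
set} if $\calI(\Lambda)=\{0\}$. A \emph{finite modification} of $\Lambda$ is a
multiset $\Lambda-\nu_-+\nu_+$ with $\nu_\pm$ finite and $\nu_-\le\Lambda$.

\medskip\noindent\textbf{The critical scale.}
Sampling and interpolation in $\F$ are separated by the density $1/\pi$ of
the lattice $\calL=\sqrt\pi(\Z+i\Z)$ \cite{Seip,SW}. At this density a single
point can matter: $\calL$ minus one point is a uniqueness set, and $\calL$
minus two points is a zero set \cite{Zhu2011}. Hou and Ma \cite{HM} recently
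proved three main theorems about zero sets, which they label A, B and C. We
reprove each of them, in the detailed form given in the body of their paper.
The largest saving is in the first, which concerns the angular moments
\[
 M_j(r;\Lambda)=\sum_{\lambda\in\Lambda,\ |\lambda|=r}(\lambda/r)^j,
 \qquad r>0,\quad j\ge1.
\]

\medskip\noindent\textbf{Theorem A (Finitely many angular moments;
\cite[Theorem~8.7]{HM}).}
Given $L\ge0$, there are uniformly separated sets $\Lambda_+$ and $\Lambda_-$
of critical density with the same radial counting function and the same
moments $M_1,\ldots,M_L$ on every circle, such that all finite modifications
of $\Lambda_+$ are zero sets and all finite modifications of $\Lambda_-$ are
uniqueness sets. The two sets can be made to agree in a given disk and to
differ by an arbitrarily small displacement that tends to zero at infinity.

\medskip
The full statement is Theorem~\ref{thm:A} below. The proof in \cite{HM}
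determines the logarithmic potential of $\Lambda_-$ in every direction, up to
a bounded error. This takes a first variation with a Taylor remainder, a
Fourier estimate of the sampling error, and a summation of radial kernels.
Further lemmas on sampling circular means and on interpolation along a ray
then convert the potential estimates into the conclusion
\cite[Section~6 and Appendix~A]{HM}.

We use none of these steps. To prove uniqueness it suffices to bound the
product $F_-$ with zeros $\Lambda_-$ from below on $N\ge5$ equally spaced
rays. We obtain $\Lambda_-$ from $\Lambda_+$ by moving every point away from
the nearest of these rays. The product $F_+$ with zeros $\Lambda_+$ can then
be compared with $F_-$ factor by factor. All the comparisons have the same
sign, so there are no errors to sum, and we may discard all but one dyadic
block of circles.

The second theorem concerns the \emph{insertion index} $\iota(\Lambda)$ of a
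zero set. This is the supremum of the integers $q\ge0$ such that
$\Lambda+\nu$ is a zero set for every multiset $\nu$ of $q$ points.

\medskip\noindent\textbf{Theorem B (Insertion indices;
\cite[Theorem~4.7]{HM}).}
Every integer $m\ge0$ is the insertion index of a simple zero set $\Lambda_m$
with $\dim\calI(\Lambda_m)=\infty$.

\medskip
See Theorem~\ref{thm:B}. The third theorem applies to all multisets. It
involves the number $n_\Lambda(r)$ of points of $\Lambda$ in $|z|\le r$ and an
entropy functional $\calH(\Lambda)$, whose definition is recalled in
Section~\ref{sec:variational}.

\medskip\noindent\textbf{Theorem C (Variational characterization;
\cite[Theorem~2.1]{HM}).}
The zero sets of $\F$ are exactly the multisets with $n_\Lambda(r)=O(r^2)$
and $\calH(\Lambda)<\infty$. For these, the optimal quadratic harmonic
correction of the canonical product exists and is unique.

\medskip
See Theorem~\ref{thm:C}. Hou and Ma solve a minimization problem on each
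disk, using a coercive estimate and the Euler--Lagrange equations, and pass
to the limit by compactness. We read off the global minimizer directly as the
slope of a supporting hyperplane in $\R^5$.

\medskip\noindent\textbf{Relation to earlier work.}
The three theorems belong to Hou and Ma, and we know of no proofs other than
theirs. Our sets $\Lambda_\pm$ are a variant of their example, which also
consists of regular polygons with a radial drift and a sinusoidal twist.
Lemma~\ref{lem:smoothing} and the equal-area argument in
Lemma~\ref{lem:geometry} come from \cite{HM} and are reproved here. For
Theorem~B we keep their example and the outline of their argument, and only
replace integral lower bounds by values at points. Their finer estimates also
yield the endpoint criteria of \cite[Theorem~6.5]{HM}, which we do not
address.

The tools we substitute are classical. The monotonicity of $|1-we^{it}|$ in
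$t\in[0,\pi]$, for $w>0$, is familiar from minimum modulus theorems
\cite[Chapter~3]{Boas}. Proving uniqueness by dividing by a function that is
large on a system of rays is a standard use of the Phragm\'en--Lindel\"of
principle \cite{Levin}; compare \cite{ALS} for the Fock space. Our proof of
Theorem~C is the Lagrange duality argument for entropy under finitely many
moment constraints \cite{Csiszar,BL}. Duality methods for zero sets were
developed by Khabibullin \cite{Khabibullin}, and separation is used for a
pointwise problem in \cite[Proposition~3.5]{HM}. More recently, Hou and Yang
\cite{HY} gave an entropy criterion for uniqueness sets, again by exhaustion
with disks, and a radial criterion for certain unions of rotation orbits.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:variational} lists the standard facts we use and proves
Theorem~C. Section~\ref{sec:insertion} proves Theorem~B, and
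Section~\ref{sec:arrays} proves Theorem~A. The three proofs are independent
of one another, and no result of \cite{HM} is assumed.

\section{The variational characterization}\label{sec:variational}

\subsection{Preliminaries}
Write $D(w,r)=\{z:|z-w|<r\}$. For a finite multiset $\nu$, let $|\nu|$ be its
total multiplicity and $q_\nu$ the monic polynomial with zero multiset $\nu$.
If $n_\Lambda(r)=O(r^2)$ and $m_\lambda$ is the multiplicity of $\lambda$ in
$\Lambda$, then $\sum_{\lambda\ne0}m_\lambda|\lambda|^{-3}<\infty$, and the
canonical product
\[
 P_\Lambda(z)=z^{m_0}\prod_{\lambda\ne0}
 \Bigl[\Bigl(1-\frac z\lambda\Bigr)e^{z/\lambda+z^2/(2\lambda^2)}\Bigr]^{m_\lambda}
\]
is entire with zero multiset $\Lambda$. We use the following textbook facts;
see \cite{Zhu2012} for (F1) and \cite[Chapter~I]{Levin} for (F2) and (F3).
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item If $f\in\F$, then $f(z)e^{-|z|^2/2}\to0$ as $z\to\infty$. Hence $f$ has
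order at most two and, by Jensen's formula, every zero set satisfies
$n_\Lambda(r)=O(r^2)$.
\item (Hadamard.) If $n_\Lambda(r)=O(r^2)$, an entire function of order at
most two with zero multiset $\Lambda$ equals $Ce^{az+bz^2}P_\Lambda$ for some
$a,b,C\in\C$. If a quotient of two entire functions of order at most two is
entire, it has order at most two.
\item (Phragm\'en--Lindel\"of.) An entire function of order at most two that
is bounded on the sides of a sector of opening less than $\pi/2$ is bounded
in that sector.
\end{enumerate}

\subsection{The entropy criterion}
Suppose $n_\Lambda(r)=O(r^2)$. Let $Su(z)$ be the mean of $u$ over the circle
of radius one about $z$, and put $\calU=S\log|P_\Lambda|$. With
$\ell(w)=\log\max\{1,|w|\}$, averaging term by term gives
\[
 \calU(z)=m_0\ell(z)+\sum_{\lambda\ne0}m_\lambda
 \Bigl\{\ell(z-\lambda)-\log|\lambda|
 +\Re\Bigl(\frac z\lambda+\frac{z^2}{2\lambda^2}\Bigr)\Bigr\}.
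\]
On a compact set the expression in braces is $O(|\lambda|^{-3})$ for large
$|\lambda|$, so $\calU$ is continuous. It is the potential denoted by
$\mathcal U_\Lambda^{\mathrm{can}}$ in \cite{HM}.

Let $\calM$ be the set of compactly supported probability measures
$\mu\ll\gamma_0$ whose entropy
$\Ent(\mu\mid\gamma_0)=\int\log(d\mu/d\gamma_0)\,d\mu$ is finite. Let $\calP$
consist of those $\mu\in\calM$ with $\int z\,d\mu=\int z^2\,d\mu=0$. It
contains the normalized restriction of $\gamma_0$ to the unit disk. Define
\begin{gather*}
 \Phi(\mu)=2\int\calU\,d\mu-\Ent(\mu\mid\gamma_0),\qquad
 \calH(\Lambda)=\sup_{\mu\in\calP}\Phi(\mu),\\
 h_{a,b}(z)=\Re(az+bz^2),\qquad
 E_\Lambda(a,b)=\int_\C e^{2\calU+2h_{a,b}}\,d\gamma_0.
\end{gather*}

\begin{theorem}[Characterization of zero sets]\label{thm:C}
A locally finite multiset $\Lambda$ is a zero set if and only if
$n_\Lambda(r)=O(r^2)$ and $\calH(\Lambda)<\infty$. Whenever
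$n_\Lambda(r)=O(r^2)$,
\begin{equation}\label{eq:duality}
 e^{\calH(\Lambda)}=\inf_{a,b\in\C}E_\Lambda(a,b)\in(0,\infty].
\end{equation}
A finite infimum is attained at exactly one pair $(a,b)$, and for this pair
$e^{az+bz^2}P_\Lambda$ lies in $\F$ and has zero multiset $\Lambda$.
\end{theorem}

\begin{lemma}[Smoothing; {\cite[Lemma~2.2]{HM}}]\label{lem:smoothing}
The function $g=e^{az+bz^2}P_\Lambda$ lies in $\F$ if and only if
$E_\Lambda(a,b)<\infty$.
\end{lemma}

\begin{proof}
We have $\calU+h_{a,b}=S\log|g|$. Put $W(z)=|g(z)|^2e^{-|z|^2}$.
Subharmonicity of $\log|g|$, the identity $S(|\cdot|^2)=|\cdot|^2+1$, and
Jensen's inequality give
\[
 W(z)\le e^{2S\log|g|(z)-|z|^2}=e^{1+S\log W(z)}\le e\,SW(z).
\]
Since $\int SW\,dA=\int W\,dA$, integration yields
$\|g\|_2^2\le E_\Lambda(a,b)\le e\|g\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume $n_\Lambda(r)=O(r^2)$. We start from the Gibbs formula
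\begin{equation}\label{eq:gibbs}
 \log E_\Lambda(a,b)=\sup_{\mu\in\calM}
 \Bigl\{\Phi(\mu)+2\int h_{a,b}\,d\mu\Bigr\}.
\end{equation}
To verify it, put $V=2\calU+2h_{a,b}$ and $\rho=d\mu/d\gamma_0$. The
expression in braces is $\int\log(e^V/\rho)\,d\mu$, which is at most
$\log\int e^Vd\gamma_0$ by Jensen's inequality. It equals
$\log\int_{D(0,R)}e^Vd\gamma_0$ when $\mu$ is the normalized restriction of
$e^V\gamma_0$ to $D(0,R)$, and we let $R\to\infty$.

Restricting \eqref{eq:gibbs} to $\calP$ shows that
$H:=\calH(\Lambda)\le\log E_\Lambda(a,b)$ for all $a,b$. This proves
\eqref{eq:duality} if $H=\infty$, so let $H$ be finite. As $\calM$ is convex
and $\Phi$ is concave, the set
\[
 \Bigl\{\Bigl(\int z\,d\mu,\ \int z^2\,d\mu,\ t\Bigr):
 \mu\in\calM,\ t\le\Phi(\mu)\Bigr\}\subset\C^2\times\R
\]
is convex. It contains no point $(0,0,t)$ with $t>H$, so $(0,0,H)$ is not in
its interior. Hence there is a nonzero $(a,b,\tau)\in\C^2\times\R$ with
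\[
 2\int h_{a,b}\,d\mu+\tau t\le\tau H
 \qquad(\mu\in\calM,\ t\le\Phi(\mu)).
\]
Letting $t\to-\infty$ gives $\tau\ge0$. If $\tau=0$, measures concentrated on
small disks show that $h_{a,b}\le0=h_{a,b}(0)$ everywhere. The maximum
principle then forces $a=b=0$, a contradiction. We may therefore take
$\tau=1$, and \eqref{eq:gibbs} gives $\log E_\Lambda(a,b)\le H$. Thus
\eqref{eq:duality} holds and the infimum is attained. The minimizer is unique
because the exponential is strictly convex and $h_{a,b}$ determines $(a,b)$.

By (F1) and (F2), a multiset $\Lambda$ is a zero set exactly when
$n_\Lambda(r)=O(r^2)$ and some $e^{az+bz^2}P_\Lambda$ lies in $\F$.
Lemma~\ref{lem:smoothing} and \eqref{eq:duality} now give the remaining
assertions.
\end{proof}

\section{Prescribed insertion indices}\label{sec:insertion}

Put $s=\sqrt\pi$ and $\calV=is\Z$, and write $z=x+iy$. The Weierstrass
function $\sigma$ of $\calL$ is entire, its zeros are simple and form
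$\calL$, and $|\sigma(z)|e^{-|z|^2/2}$ is $\calL$-periodic \cite{Zhu2012}.

\begin{theorem}[Infinite dimension with finite index]\label{thm:B}
Let $m\ge0$, and let $A$ be any set of $m+1$ points of
$\calL\setminus\calV$. Then $\Lambda_m=\calL\setminus(\calV\cup A)$ is a zero
set, $\dim\calI(\Lambda_m)=\infty$, and $\iota(\Lambda_m)=m$.
\end{theorem}

\begin{proof}
The entire function $G(z)=\sigma(z)/\sinh(sz)$ satisfies
\begin{equation}\label{eq:G}
 |G(z)|e^{-|z|^2/2}\le Ce^{-s|x|}\quad\text{on }\C,\qquad
 |G(z)|e^{-|z|^2/2}\ge ce^{-s|x|}\quad\text{on }\calL',
\end{equation}
where $c>0$ and $\calL'=\calL+s(1+i)/2$. Indeed, $|G(z)|e^{-|z|^2/2}$ is
continuous with period $is$, hence bounded for $|x|\le1$. The rest follows
from $\sinh(s|x|)\le|\sinh(sz)|\le e^{s|x|}$, since $|\sigma(z)|e^{-|z|^2/2}$
is bounded on $\C$ and is a positive constant on $\calL'$.

For a finite multiset $\nu$, the entire function $G_\nu=Gq_\nu/q_A$ has order
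at most two and zero multiset $\Lambda_m+\nu$. If $|\nu|\le m$ and $-s<t<s$,
then for large $|z|$,
\[
 |e^{tz}G_\nu(z)|e^{-|z|^2/2}\le C_\nu\,\frac{e^{-(s-|t|)|x|}}{1+|y|},
\]
so $e^{tz}G_\nu\in\F$. Thus $\Lambda_m+\nu$ is a zero set. For empty $\nu$,
these functions are linearly independent members of $\calI(\Lambda_m)$.

Now let $|\nu|>m$, and suppose $f\in\F$ has zero multiset $\Lambda_m+\nu$. By
(F2), $f=e^pG_\nu$ for a polynomial $p$ of degree at most two. Since
$|q_\nu/q_A|\ge1/2$ near infinity, (F1) and \eqref{eq:G} give
\[
 \Re p(z)-s|x|\longrightarrow-\infty\qquad(z\to\infty,\ z\in\calL').
\]
If $p$ had degree two, $\Re p$ would grow like $|z|^2$ in some open sector,
and every open sector contains infinitely many points of $\calL'$. So
$\Re p(s/2+iy)$ is an affine function of $y$. It cannot tend to $-\infty$ in
both directions along $s(\Z+\frac12)$. This contradiction proves
$\iota(\Lambda_m)=m$.
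\end{proof}

\section{Circular arrays and finitely many angular moments}\label{sec:arrays}

\begin{theorem}[Finite angular data do not suffice]\label{thm:A}
Let $L\ge0$ be an integer and let $\eta,R_*>0$. There exist simple, uniformly
separated sets $\Lambda_\pm$ and a bijection $T:\Lambda_+\to\Lambda_-$ such
that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item each of $\Lambda_\pm$ has a bijection onto $\calL$ with bounded
displacement, and $\#(\Lambda_\pm\cap D(w,r))=r^2+O(r)$ as $r\to\infty$,
uniformly in $w\in\C$;
\item $|T\lambda|=|\lambda|$ for all $\lambda$, $T\lambda=\lambda$ when
$|\lambda|\le R_*$, and
\[
 \sup_\lambda|T\lambda-\lambda|<\eta,\qquad
 |T\lambda-\lambda|=O_L\Bigl(\frac{\log^2(2+|\lambda|)}{1+|\lambda|}\Bigr);
\]
\item $n_{\Lambda_+}=n_{\Lambda_-}$, and
$M_j(r;\Lambda_+)=M_j(r;\Lambda_-)=0$ for all $r>0$ and $1\le j\le L$;
\item all finite modifications of $\Lambda_+$ are zero sets, and all finite
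modifications of $\Lambda_-$ are uniqueness sets.
\end{enumerate}
\end{theorem}

\subsection{The two arrays}
Put $N=\max\{5,L+1\}$ and $\kappa=\sqrt{N/2}$. Choose an integer
$K>\max\{2,R_*\}$ with $\sup_{k\ge K}(\log k)^2/k<\eta$. For $k\ge1$ set
\[
 \rho_k=k+\frac{\sqrt{\log k}}k,\qquad R_k=\kappa\rho_k,\qquad
 \varepsilon_k=\begin{cases}(\log k)^2/k^2,&k\ge K,\\0,&k<K.\end{cases}
\]
Then $k\le\rho_k\le k+\frac12$, $k\le R_k\le Nk$, and
$0\le\varepsilon_k\le\frac12$. For $0\le j<Nk$ define
\[
 t^+_{k,j}=\frac{(2j+1)\pi}k,\qquad
 t^-_{k,j}=t^+_{k,j}+\varepsilon_k\sin t^+_{k,j},\qquad
 \lambda^\pm_{k,j}=R_k\exp\bigl(it^\pm_{k,j}/N\bigr).
\]
Let $\Lambda_\pm=\{\lambda^\pm_{k,j}\}$ and
$T\lambda^+_{k,j}=\lambda^-_{k,j}$. So $\Lambda_+$ is a union of regular
$Nk$-gons, and $T$ turns each vertex away from the nearest ray
$\arg z\in(2\pi/N)\Z$. Replacing $j$ by $j+k$ adds $2\pi$ to $t^\pm_{k,j}$.
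Both sets are therefore invariant under rotation by $2\pi/N$.

\begin{lemma}[Geometry]\label{lem:geometry}
The points $\lambda^\pm_{k,j}$ are uniformly separated for each choice of
sign, and \textup{(i)--(iii)} hold.
\end{lemma}

\begin{proof}
Consecutive radii differ by at least $\kappa/2$. The map
$t\mapsto t+\varepsilon_k\sin t$ has derivative at least $\frac12$, so the
angular gaps on the $k$th circle are at least $\pi/(Nk)$. This gives uniform
separation. Next,
$|\lambda^-_{k,j}-\lambda^+_{k,j}|\le R_k\varepsilon_k/N\le k\varepsilon_k$,
which gives (ii) by the choice of $K$. Rotation by $2\pi/N$ preserves the
sets and multiplies $M_j$ by $e^{2\pi ij/N}$. Hence $M_j=0$ for $1\le j<N$,
and (iii) follows.

The annulus $\kappa^2k(k-1)\le|z|^2<\kappa^2k(k+1)$ has area $\pi Nk$. Cut it
along the rays $\arg z=2\pi j/(Nk)$ into $Nk$ cells of area $\pi$. The cells
tile the plane, and their radial widths and arc lengths are bounded. So there
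is $d$ such that the $j$th cell of the $k$th annulus lies in
$D(\lambda^\pm_{k,j},d)$ for both signs. Comparing areas, we get
\[
 (r-d)^2\le\#(\Lambda_\pm\cap D(w,r))\le(r+d)^2\qquad(r\ge d).
\]
Also tile the plane by the squares of area $\pi$ centered at the points of
$\calL$, and call a cell and a square adjacent if they meet. Each tile has
finitely many neighbors. By area, any $n$ tiles of one kind have at least $n$
neighbors of the other kind. Under these two conditions the marriage theorem
\cite{Hall} gives an injection along adjacencies in each direction. The
Schr\"oder--Bernstein construction combines them into a bijection along
adjacencies, which has bounded displacement. This proves (i).
\end{proof}

\subsection{The two products}
Using one point from each rotation orbit, define
\[
 F_\pm(z)=\prod_{k\ge1}\prod_{j=0}^{k-1}
 \bigl(1-(z/R_k)^Ne^{-it^\pm_{k,j}}\bigr).
\]
Since $\sum kR_k^{-N}<\infty$, the products converge absolutely and locally
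uniformly. They are entire functions of $z^N$ with zero multisets
$\Lambda_\pm$. They have order at most two, because for every $p\in(2,N]$,
\[
 \log|F_\pm(z)|\le\sum_{k\ge1}k\log\bigl(1+(|z|/k)^N\bigr)
 \le\frac Np|z|^p\sum_{k\ge1}k^{1-p}.
\]
The numbers $e^{it^+_{k,j}}$, $0\le j<k$, are the $k$th roots of $-1$, so
\begin{equation}\label{eq:Fplus}
 F_+(z)=\prod_{k\ge1}\bigl(1+(z/R_k)^{Nk}\bigr),\qquad
 |F_+(z)|\le F_+(|z|).
\end{equation}
In the next two lemmas $x$ is large and positive, $X=x/\kappa$, and $n$ is
defined by $\rho_n\le X<\rho_{n+1}$. Thus $n\le X<n+\frac32$. Constants may
depend on $N$.

\begin{lemma}[Growth of the regular product]\label{lem:plus}
As $x\to\infty$,
\[
 \log F_+(x)=\frac{x^2}2-\frac{2N}3(\log x)^{3/2}+O(\log x).
\]
\end{lemma}

\begin{proof}
Taking the larger term out of each factor in \eqref{eq:Fplus} gives
\[
 \log F_+(x)=N\sum_{k\le n}k\log\frac Xk-N\sum_{k\le n}k\log\frac{\rho_k}k
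 +\sum_{k\ge1}\log\bigl(1+e^{-Nk|\log(X/\rho_k)|}\bigr).
\]
Apply the trapezoidal rule to $t\log(X/t)$, whose second derivative in $t$ is
$-1/t$. It shows that the first term is
\[
 N\int_0^Xt\log\frac Xt\,dt+O(\log X)=\frac{NX^2}4+O(\log X)
 =\frac{x^2}2+O(\log x).
\]
Next, $k\log(\rho_k/k)=k^{-1}\sqrt{\log k}+O(k^{-3}\log k)$, and the sum of
these terms over $k\le n$ is $\frac23(\log n)^{3/2}+O(1)$. Finally, with
$d_k=|X-\rho_k|$,
\[
 Nk\,|\log(X/\rho_k)|\ge\frac{Nkd_k}{\max\{X,\rho_k\}}
 \ge\frac{3kd_k}{2k+d_k}\ge\min\{k,d_k\}.
\]
The last sum is therefore at most $\sum_k(e^{-k}+e^{-d_k})=O(1)$.
\end{proof}

\begin{lemma}[Gain on a ray]\label{lem:gain}
There is $c>0$ such that $\log|F_-(x)|\ge\log F_+(x)+c(\log x)^2$ for all
large $x$.
\end{lemma}

\begin{proof}
Let $t\in\R$, $0\le\varepsilon\le1$, $w\ge0$, and $u=t+\varepsilon\sin t$. By
Taylor's formula,
\[
 \cos u\le\cos t-\varepsilon\sin^2t+\tfrac12\varepsilon^2\sin^2t
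 \le\cos t-\tfrac12\varepsilon\sin^2t.
\]
Since $|1-we^{-it}|^2=1+w^2-2w\cos t\le(1+w)^2$, it follows that
\begin{equation}\label{eq:push}
 |1-we^{-iu}|^2\ge|1-we^{-it}|^2+\varepsilon w\sin^2t
 \ge|1-we^{-it}|^2\Bigl(1+\frac{\varepsilon w\sin^2t}{(1+w)^2}\Bigr).
\end{equation}
With $w=(x/R_k)^N$, this shows that each factor of $F_-(x)$ is at least as
large in modulus as the corresponding factor of $F_+(x)$. We keep the gain
only for $n<k\le2n$, where $3^{-N}\le w\le1$. We have $\log(1+v)\ge v/2$ on
$[0,1]$, and $\sum_{j<k}\sin^2t^+_{k,j}=k/2$ for $k\ge3$. Hence, for $n\ge K$,
\[
 2\log\frac{|F_-(x)|}{F_+(x)}
 \ge\sum_{n<k\le2n}\sum_{j=0}^{k-1}
      \frac{3^{-N}}8\,\varepsilon_k\sin^2t^+_{k,j}
 =\frac{3^{-N}}{16}\sum_{n<k\le2n}k\varepsilon_k
 \ge\frac{3^{-N}}{32}(\log n)^2.\qedhere
\]
\end{proof}

\subsection{Zero sets and uniqueness sets}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:geometry}, only (iv) remains. Given a finite modification
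$\Lambda_+-\nu_-+\nu_+$, the entire function $F_+q_{\nu_+}/q_{\nu_-}$ has
exactly these zeros. By \eqref{eq:Fplus} and Lemma~\ref{lem:plus} it is
$O(|z|^{-2}e^{|z|^2/2})$ at infinity, so it lies in $\F$.

Now let $f\in\F$ vanish on a finite modification $\Lambda_--\nu_-+\nu_+$.
Then $Q=fq_{\nu_-}/F_-$ is entire, and it has order at most two by (F1) and
(F2). Recall that $F_-$ is a function of $z^N$. On each of the $N$ rays
$\arg z=2\pi j/N$, (F1) and Lemmas~\ref{lem:plus} and \ref{lem:gain}
therefore give
\[
 |Q(z)|\le\exp\bigl(-c(\log|z|)^2+O((\log|z|)^{3/2})\bigr)\longrightarrow0
 \qquad(|z|\to\infty).
\]
These rays cut the plane into sectors of opening $2\pi/N<\pi/2$, so $Q$ is
bounded by (F3). It is thus a constant, necessarily zero, and $f=0$.
\end{proof}

\begin{remark}[A smaller displacement]
The same proof improves the rate in (ii). Take any nondecreasing unbounded
sequence with $0\le g_k\le\sqrt{\log k}$, and use $\rho_k=k+g_k/k$ and
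$\varepsilon_k=g_k^2(\log k)/k^2$ for $k\ge K$ (with $\rho_k$ so defined for
all $k$). The term $\frac{2N}3(\log x)^{3/2}$ in Lemma~\ref{lem:plus} becomes
$N\sum_{k\le n}g_k/k$. This outgrows every multiple of $\log n$ but is at most
$Ng_n\log n$. The gain in Lemma~\ref{lem:gain} becomes $cg_n^2\log n$, so
(iv) still holds. Consequently, for any prescribed positive function $\omega$
tending to infinity, Theorem~\ref{thm:A} holds with
$|T\lambda-\lambda|=O_L\bigl(\omega(|\lambda|)\log|\lambda|/|\lambda|\bigr)$
as $|\lambda|\to\infty$.
\end{remark}

\end{document}
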